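\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Global Chaos in $3D$ Filippov Systems]{Global Chaos in $3D$ Filippov Systems: Robustness without Structural Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global structural stability of Filippov systems on closed $3$-manifolds. We prove that, in every $C^r$ topology, a transitive attractor of a structurally stable system is disjoint from the unstable sliding region. Thus attracting non-deterministic chaos is never structurally stable. This solves the $C^1$ stability problem for transitive systems: up to equivalence, the stable ones are exactly the transitive Anosov flows transverse to the switching manifold.

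Nevertheless, non-deterministic chaos can fill the whole manifold robustly. A nonsingular vector field is chain transitive if and only if it is a $C^\infty$ limit of Filippov systems in which, robustly, every point is joined to every other point by a solution. Systems with this property exist on every closed connected $3$-manifold, for every switching manifold.
\end{abstract}

\maketitle

\section{Introduction}

A Filippov system consists of two vector fields acting on the two sides of a switching manifold $\s$, together with the convention of \cite{F} for the motion on $\s$. Systems of this kind model friction, relays and switched control. Their solutions can slide along $\s$ and merge, and in the unstable sliding region they branch.

On surfaces, global structural stability was studied by Broucke, Pugh and Simi\'c \cite{BPS}. In dimension $3$, the theory has concentrated on neighborhoods of singular points, above all the T-singularity \cite{T,JC,GT17}, and on neighborhoods of $\s$ \cite{GT19}. Gomide and Teixeira single out the global characterization of structural stability as a central problem \cite{GT19,GT20}. In \cite{GT20} they find a horseshoe of crossing orbits near a self-connection of a T-singularity, and they ask for an account of chaos that includes sliding and non-uniqueness.

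Chaos with sliding is known near sliding Shilnikov orbits \cite{NPV}. Colombo and Jeffrey \cite{CJ} described \emph{non-deterministic chaos}, in which solutions return again and again to a T-singularity and lose uniqueness at each passage. For transitivity and non-deterministic chaos on surfaces, see \cite{BCE,EMV,GMV}. The work closest to ours is that of Euz\'ebio, Juc\'a and Var\~ao \cite{EJV}. They prove that a system on a compact surface with finitely many tangencies and both kinds of sliding is never robustly transitive. They deduce that, if transitive, it is not structurally stable.

Our goal is to decide whether non-deterministic chaos in dimension $3$ can be robust, and whether it can be structurally stable. The two answers are opposite.

First, no transitive attractor of a structurally stable system meets the unstable sliding region (Theorem \ref{A}). This holds in every $C^r$ topology, with no assumption on the tangencies or on the recurrence. It gives the classification of transitive $C^1$ structurally stable systems (Theorem \ref{B}).

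Second, the two-dimensional theorem of \cite{EJV} fails on every closed connected $3$-manifold. Every chain transitive nonsingular flow, for instance every nonsingular volume preserving flow, is $C^\infty$ approximated by robustly transitive Filippov systems (Theorem \ref{C}). For comparison, a $C^1$ robustly transitive smooth flow in dimension $3$ must be Anosov \cite{D}. We know of no earlier robustly transitive Filippov system with sliding.

The proof of instability uses the two branches that leave each point of the unstable sliding region. They can be perturbed independently of each other and of the sliding motion, so no closing lemma is needed. We use this freedom to create, and also to destroy, finite configurations of solutions that every equivalence preserves. Obstructions coming from three foliations of a surface are classical in web geometry \cite{BB,Du}, and our configurations adapt that idea to the case where some foliations are replaced by countable families of curves. The construction of robust examples follows Wilson's strategy of inserting plugs in flow boxes \cite{W}. Our plugs use the passage through a T-singularity described in \cite{JC,CJ}. No local stability theorem for two-folds is used.

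Section \ref{basic} fixes the notation, and Section \ref{setting} states the results. Theorems \ref{A} and \ref{B} are proved in Sections \ref{proofA} and \ref{proofB}. Section \ref{model} constructs the model which proves Theorem \ref{C}. Section \ref{further} lists what remains open, and two technical lemmas are proved in Appendix \ref{app}.

\section{Basic Concepts}\label{basic}

Let $M$ be a closed connected smooth $3$-manifold. Let $f:M\to\R$ be smooth, with $0$ as a regular value and $\s=f^{-1}(0)\neq\emptyset$. Put $M^\pm=\{\pm f>0\}$. For $1\le r\le\infty$, let $\Omega^r=\Omega^r(\s)$ be the space of pairs $Z=(X,Y)$ of $C^r$ vector fields on $M$, with the $C^r$ topology. We write $X_t$ for the flow of $X$.

A \textbf{solution} of $Z$ is an absolutely continuous curve whose velocity, at almost every time, is $X$ in $M^+$, is $Y$ in $M^-$, and belongs to the segment $[X,Y]$ on $\s$. Through each point there is a solution defined for all times, and solutions can be concatenated. We also use \textbf{upper semicontinuity} \cite[\S7--8]{F}: if $Z_n\to Z$ in the $C^0$ topology, then every sequence of solutions of $Z_n$ on a compact interval has a subsequence converging uniformly to a solution of $Z$.

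Write $Xf$, $X^2f$, $XYf,\dots$ for Lie derivatives. The surface $\s$ is the disjoint union of the following sets:
\begin{itemize}
\item the crossing region $\s^c=\{Xf\cdot Yf>0\}$;
\item the stable sliding region $\s^{ss}=\{Xf<0<Yf\}$;
\item the unstable sliding region $\s^{us}=\{Yf<0<Xf\}$;
\item the tangency set $S=\{Xf\cdot Yf=0\}$.
\end{itemize}
On $\s^s=\s^{ss}\cup\s^{us}$, a solution that stays in $\s$ follows the \textbf{sliding vector field}
\[
F_Z=\frac{F_Z^N}{Yf-Xf},\qquad F_Z^N=Yf\cdot X-Xf\cdot Y .
\]
A \textbf{leaf} is a maximal orbit of $F_Z$ in $\s^{ss}$ or in $\s^{us}$, possibly a single point. A solution that meets $\s^{ss}$ follows a leaf until it reaches $S$. A solution can arrive at a point of $\s^{us}$ only along a leaf, and it can leave at any moment along $X$ or along $Y$. Time reversal replaces $Z$ by $(-X,-Y)$ and exchanges $\s^{ss}$ with $\s^{us}$.

A \textbf{crossing arc} is a nonconstant solution on a compact interval which, at interior times, meets $\s$ only in $\s^c$. It is \textbf{finite} if it meets $\s$ finitely many times.

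A point of $\s$ where $Xf=0$ is a \textbf{fold} of $X$ if $X^2f\ne0$. It is a \textbf{cusp} if $X^2f=0\neq X^3f$ and $df,dXf,dX^2f$ are independent. A fold of $X$ is \textbf{visible} if $X^2f>0$, and \textbf{invisible} otherwise. The same terms apply to $Y$, for which visible means $Y^2f<0$. A \textbf{two-fold} is a point where a fold curve of $X$ and a fold curve of $Y$ cross transversally. It is a \textbf{T-singularity} if both folds are invisible.

A smooth system is \textbf{elementary} if each point of $S$ is either a two-fold, or a fold or cusp of one field at which the other field is transverse to $\s$. In that case $0$ is a regular value of $Xf|_\s$ and of $Yf|_\s$, and cusps and two-folds are finite in number. Moreover $S=\partial\s^{ss}\cup\partial\s^{us}$, and the two-folds are the points of $\partial\s^{ss}\cap\partial\s^{us}$.

\section{Setting the Problem and Main Results}\label{setting}

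\subsection{Transitivity and structural stability}

Write $x\reach y$ if some solution of positive duration goes from $x$ to $y$.

\begin{definition}
A set $K\subset M$ is \textbf{positively invariant} if $x\in K$ and $x\reach y$ imply $y\in K$. It is \textbf{transitive} if, for all nonempty relatively open $A,A'\subset K$, there are $x\in A$ and $y\in A'$ with $x\reach y$. The system is transitive if $M$ is, and \textbf{completely transitive} if $x\reach y$ for all $x,y\in M$.
\end{definition}

Every transitive attractor is a positively invariant transitive set. We shall need neither compactness nor a trapping region. A point is \textbf{nonwandering} if, for each of its neighborhoods, there are arbitrarily long solutions which start and end in that neighborhood.

\begin{definition}
Two systems are \textbf{equivalent} if a homeomorphism of $M$ preserves $\s$ and maps the oriented trajectories of one, sliding ones included, onto those of the other. A system is \textbf{structurally stable} in $\Omega^r$ if it is equivalent to all systems in some neighborhood of it.
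\end{definition}

The equivalence is not required to be close to the identity.

A vector field $V$ is \textbf{chain transitive} if, for all $x,y\in M$ and $\e,T>0$, there are points $x=x_0,\dots,x_n=y$, $n\geq1$, and times $t_i\geq T$ with $d(V_{t_i}(x_i),x_{i+1})<\e$. After subdividing, one can take $t_i\le2T$.

\subsection{Generic conditions}\label{generic}

We call $Z\in\Omega^\infty$ \textbf{generic} if it satisfies the following conditions.
\begin{enumerate}
\item[($G_1$)] $Z$ is elementary.
\item[($G_2$)] The zeros of $F_Z^N$ in $\overline{\s^s}$ are hyperbolic, and those at two-folds have distinct eigenvalues. At each T-singularity,
\[
\frac{XYf\cdot YXf}{X^2f\cdot Y^2f}\notin\{0,1\}.
\]
\item[($G_3$)] Only countably many points of $S$ start a finite crossing arc that ends in $S$.
\item[($G_4$)] For each leaf $\ell\subset\s^{ss}$, only countably many points of $S$ start a finite crossing arc that ends in $\ell$.
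\end{enumerate}

\begin{lemma}\label{dense}
Generic systems are dense in $\Omega^\infty$, and hence in every $\Omega^r$.
\end{lemma}

Let $Z$ be elementary and write $U=\s^{us}$. A two-fold $p$ is a \textbf{funnel} if all points of some nonempty open subset of $U$ are reached from $p$ by solutions that stay in $U$ after leaving $p$. Let $L$ be the set of points of $\s^{ss}$ from which some solution reaches $\partial U$ without meeting $U$ or any funnel.

The \textbf{$+$branch} of $q\in U$ is the solution that leaves $q$ along $X$, stopped when it first returns to $\s\setminus\s^c$. The \textbf{$-$branch} is defined in the same way with $Y$. A branch either never ends, or ends in $S$, or ends in $\s^{ss}$. The set $O^\pm$ of points whose $\pm$branch ends in $\s^{ss}$ is open in $U$, and the end point defines a local diffeomorphism $\pi^\pm:O^\pm\to\s^{ss}$. Put
\[
\T^\pm=\{q\in U;\ \text{the $\pm$branch of $q$ ends in $S$}\}\ \cup\ (\pi^\pm)^{-1}(L).
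\]
These definitions have the following immediate consequence.
\begin{equation}\label{alt}
\begin{minipage}{0.85\textwidth}
If the $\pm$branch of $q$ can be continued to a solution that returns to $U$, then $q\in\T^\pm\cup O^\pm$. If some such continuation meets no funnel, then $q\in\T^\pm$.
\end{minipage}
\end{equation}

\begin{lemma}\label{thin}
If $Z$ is generic, then $\T^+$ and $\T^-$ are contained in a countable union of smooth images of intervals.
\end{lemma}

Lemmas \ref{dense} and \ref{thin} are proved in Appendix \ref{app}.

\subsection{Main Results}

\begin{mtheorem}\label{A}
Let $Z_0$ be structurally stable in $\Omega^r$, where $1\le r\le\infty$. Then:
\begin{enumerate}
\item No positively invariant transitive set meets $\s^{us}$. In particular, no transitive attractor does.
\item For every $x\in M$ there is a point $y$ such that $x\reach y$ and no solution starting at $y$ meets $\s^{us}$.
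\item The interior of the nonwandering set is disjoint from $\s^s$.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{B}
Let $1\le r\le\infty$.
\begin{enumerate}
\item If a transitive system is structurally stable in $\Omega^r$, then $\s=\s^c$. If $\s$ is connected, no such system exists.
\item Every transitive structurally stable system in $\Omega^1$ is equivalent to $(V,V)$, for a smooth transitive Anosov vector field $V$ transverse to $\s$. Conversely, for every such $V$, the system $(V,V)$ is structurally stable in $\Omega^1$.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{C}
Let $V$ be a smooth vector field on $M$ without zeros. The following statements are equivalent.
\begin{enumerate}
\item $V$ is chain transitive.
\item There are a surface $\s'$ isotopic to $\s$ and smooth fields $X,Y$, arbitrarily $C^\infty$ close to $V$, such that every system in a neighborhood of $(X,Y)$ in $\Omega^1(\s')$ is completely transitive and has T-singularities.
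\item There are transitive systems $(X_n,Y_n)$, with arbitrary switching manifolds, such that $X_n\to V$ and $Y_n\to V$ uniformly.
\end{enumerate}
\end{mtheorem}

In (2), the surface $\s'$ depends on the accuracy of the approximation.

\begin{corollary}\label{cor}
For every $M$, $\s$ and $r$, the space $\Omega^r(\s)$ contains a nonempty open set of completely transitive systems, none of which is structurally stable.
\end{corollary}

\begin{proof}
Every $3$-manifold carries a smooth volume preserving vector field without zeros \cite[Theorem 2]{K}. Such a field is chain transitive, by Poincar\'e recurrence and the connectedness of $M$. Apply Theorem \ref{C}, and transport the open set by a diffeomorphism that takes $\s'$ to $\s$. These systems have $\s^{us}\ne\emptyset$, so none is structurally stable by Theorem \ref{A}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

Let $B=\{x;\ x\reach q\text{ for some }q\in\s^{us}\}$. The main point is the following.

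\begin{prop}\label{key}
A system satisfying either of the following conditions is not structurally stable in any $\Omega^r$.
\begin{enumerate}
\item[($H_1$)] There is a positively invariant set $K$ which meets $\s^{us}$ and in which $K\cap B$ is dense.
\item[($H_2$)] $B$ is dense in a neighborhood in $M$ of some point of $\s^{us}$.
\end{enumerate}
\end{prop}

We prove it in four steps, and deduce the theorem in a fifth.

\medskip
\noindent\textbf{Step 1: a topological invariant.}
Let $Z$ be elementary. A \textbf{configuration} consists of $k$ distinct points of $U$, together with the following data.
\begin{itemize}
\item A partition of the points into $n_0$ classes, each contained in a leaf of $U$.
\item For each sign $\pm$, one of two alternatives. Either all the points lie in $\T^\pm$, and we set $n_\pm=0$. Or all the points lie in $O^\pm$, and they are partitioned into $n_\pm$ classes, each mapped by $\pi^\pm$ into a leaf of $\s^{ss}$.
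\end{itemize}
The configuration is \textbf{overdetermined} if
\[
k>n_0+n_++n_- .
\]

\begin{lemma}\label{inv}
Let $h$ be an equivalence from $Z_1\in\Omega^1$ to an elementary system $Z_2$. Then $h(\s^{us}(Z_1))\subset\s^{us}(Z_2)$. If $Z_1$ is elementary too, then $h$ maps overdetermined configurations to overdetermined configurations.
\end{lemma}

\begin{proof}
Since $M$ is connected, $h$ either preserves or exchanges $M^+$ and $M^-$. From each point of $\s^{us}(Z_1)$, one trajectory enters $M^+$ at once and another enters $M^-$ at once. Hence $Z_2=(X,Y)$ satisfies $Yf\le0\le Xf$ on the set $h(\s^{us}(Z_1))$, which is open in $\s$. The inequalities are strict, because $0$ is a regular value of both functions.

Suppose both systems are elementary. Applying this argument to $h^{-1}$ and to the reversed systems, we see that $h$ preserves $\s^{us}$ and $\s^{ss}$. It therefore preserves $S$, $\s^c$, leaves, two-folds, funnels, $L$ and branches. The conclusion follows, with the two signs possibly exchanged.
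\end{proof}

\noindent\textbf{Step 2: moving the branches.}
For $q\in U$, let $\tau(q)\in(0,\infty]$ be the time at which the $X$-orbit of $q$ first returns to $\s$. The map $(q,t)\mapsto X_t(q)$, for $0<t<\tau(q)$, is a diffeomorphism onto an open set $C^+\subset M^+$. In these coordinates $X=\partial_t$. Define $C^-\subset M^-$ in the same way with $Y$. Uniqueness of orbits in $M^\pm$ gives the following fact, for any system in $\Omega^1$.
\begin{equation}\label{collar}
\text{A solution can enter $C^\pm$ only from $U$.}
\end{equation}

Let $Z$ be elementary and let $\xi$ be a smooth vector field on $U$ with compact support. Let $\beta$ be a bump function of integral $1$, supported in an interval $I\subset(0,\infty)$ which lies below $\min\tau|_{\operatorname{supp}\xi}$. Replace $X$ by $\partial_t+\beta(t)\xi(q)$ on $C^+$, and let $g$ be the time-one map of $\xi$. After this layer, the new $+$branch of $q$ coincides with the old $+$branch of $g(q)$.

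The fields have not changed near $\s$. By \eqref{collar}, the solutions which start on $\s$ and avoid $U$ have not changed either. So the leaves, the funnels, $L$ and the $-$branches are the same as before, whereas
\begin{equation}\label{move}
\T^+,\ O^+,\ \pi^+\qquad\text{become}\qquad g^{-1}(\T^+),\ g^{-1}(O^+),\ \pi^+\circ g .
\end{equation}
The same can be done, independently, on the negative side.

We call such a perturbation a \textbf{move}. Fix disjoint coordinate discs around finitely many points of $U$, and take $\xi$ to be a cutoff function times an affine field in each disc. Then $g$ is the identity outside the discs, and it can send each center to any nearby point, or rotate the disc slightly about its center. The $C^\infty$ size of the move tends to zero with the displacements and the angles.

\medskip
\noindent\textbf{Step 3: removing all overdetermined configurations.}

\begin{lemma}\label{remove}
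Every generic $Z$ is a $C^\infty$ limit of elementary systems with no overdetermined configuration.
\end{lemma}

\begin{proof}
We superpose countably many moves. Take a countable family of coordinate discs $D\subset U$, each with a cutoff function $\chi$ equal to $1$ near $\overline D$ and compactly supported in the chart. Choose the family so that each point of $U$ lies in discs whose cutoffs have arbitrarily small support. List the pairs as $(D_j,\chi_j)$, repeating each one infinitely often. Choose disjoint layers $I_1>I_2>\cdots$ tending to $0$, with $I_j$ below the minimum of $\tau$ on $\operatorname{supp}\chi_j$. In the layer $I_j$, perform the move with $\xi=\chi_js_j$, where $s_j\in\R^2$ is a constant vector and $|s_j|\le\e_j$.

Let the $\e_j$ decrease fast enough. Then the sum of these perturbations is smooth on $M$, is as small as we wish, and vanishes to infinite order on $\s$. The compositions
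\[
\exp(\chi_1s_1)\circ\cdots\circ\exp(\chi_js_j)
\]
converge in $C^\infty$ to a diffeomorphism $g_s$ of $\s$ which fixes $\s\setminus U$, and so preserves $U$. Every point of $C^+$ still comes from $U$, and \eqref{move} holds with $g=g_s$. Do the same on the negative side, with parameters $s'$ and diffeomorphism $g'_{s'}$. Give the space of parameters the product of the normalized Lebesgue measures.

Fix $k$ and the partitions of an overdetermined configuration; there are countably many choices. A configuration of this type for the perturbed system is a tuple $P\in U^k$ of distinct points such that
\begin{equation}\label{E}
P\in E_0,\qquad g_s(P)\in E_+,\qquad g'_{s'}(P)\in E_- ,
\end{equation}
where $E_0,E_\pm\subset U^k$ do not depend on the parameters.

For $\star=0,+,-$, the set $E_\star$ is contained in countably many smooth images of manifolds of dimension $k+n_\star$. Indeed, a class of $i$ points on a leaf is described by one point and $i-1$ times, that is, by $i+1$ parameters. This proves the claim for $E_0$. Using the local inverses of $\pi^\pm$, it also proves the claim for $E_\pm$ when $n_\pm>0$. When $n_\pm=0$, the claim is Lemma \ref{thin}.

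Now fix any $(P,s,s')$ with $P=(q_1,\dots,q_k)$ a tuple of distinct points. Choose indices $j(i)$ such that $q_i\in D_{j(i)}$ and the supports of the $\chi_{j(i)}$ are disjoint. We may take these indices so large that the layers below them barely move the points. The derivative of $g_s(q_i)$ with respect to $s_{j(i)}$ is then invertible, and that of $g_s(q_{i'})$ is zero for $i'\ne i$. Make the same choice for $s'$.

We have selected $4k$ real parameters. Freeze all the others. Near $(P,s,s')$, the implicit function theorem expresses the selected parameters as a smooth function of $(P,g_s(P),g'_{s'}(P))$. So the values for which \eqref{E} has a solution in this neighborhood lie in countably many smooth images of manifolds of dimension
\[
3k+n_0+n_++n_-<4k .
\]
They form a null set. Countably many such neighborhoods cover all triples $(P,s,s')$. By Fubini's theorem, for almost every $(s,s')$ there is no overdetermined configuration.
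\end{proof}

\noindent\textbf{Step 4: creating an overdetermined configuration.}

\begin{lemma}\label{create}
If a generic $Z$ satisfies $(H_1)$ or $(H_2)$, then it is a $C^\infty$ limit of elementary systems with an overdetermined configuration.
\end{lemma}

\begin{proof}
Suppose first that $(H_1)$ holds and that $K$ contains no funnel. The set $K$ meets the open set $C^+$, so $K\cap B\cap C^+\ne\emptyset$. A solution from this set to $U$ stays in $K$ and enters $U$ through $\partial U$. Hence $K$ contains two distinct points $q_1,q_2$ of one leaf of $U$.

For small $t>0$, the point $X_t(q_i)\in K$ is a limit of points of $K\cap B\cap C^+$. The solutions starting at these points meet no funnel. By \eqref{alt}, $q_i\in\overline{\T^+}$, and in the same way $q_i\in\overline{\T^-}$. Arbitrarily small moves put both points in $\T^+\cap\T^-$. This gives a configuration with $k=2$, $n_0=1$ and $n_\pm=0$, which is overdetermined.

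In the remaining cases there is a nonempty open set $W\subset U$ in which both $\T^+\cup O^+$ and $\T^-\cup O^-$ are dense. Under $(H_2)$ this follows directly from \eqref{alt}. If $(H_1)$ holds and $K$ contains a funnel, then $K$ contains an open subset $W$ of $U$ and all its branches. So $B$ is dense in the parts of $C^\pm$ issuing from $W$, and \eqref{alt} applies again.

Shrink $W$ so that, for each sign, either $W\subset O^\pm$ or $\T^\pm$ is dense in $W$. By $(G_2)$ we may assume that the leaves form a regular foliation $\mathcal F_0$ of $W$. When $W\subset O^\pm$, we may also assume that the leaves of $\s^{ss}$ pull back by $\pi^\pm$ to a regular foliation $\mathcal F_\pm$. After small rotating moves and a further shrinking of $W$, the foliations that are present are pairwise transverse. There are three cases.

\emph{Case 1: both $\T^+$ and $\T^-$ are dense in $W$.} Take two points of a leaf and argue as above.

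\emph{Case 2: $W\subset O^+$ and $\T^-$ is dense in $W$, or the same with the signs exchanged.} Take the six intersection points of two nearby leaves of $\mathcal F_0$ with three nearby leaves of $\mathcal F_+$. A small move on the negative side puts all six in $\T^-$. Then
\[
k=6>2+3+0=n_0+n_++n_- .
\]

\emph{Case 3: $W\subset O^+\cap O^-$.} Choose coordinates $(x,y)$ in which the leaves of $\mathcal F_0$ are horizontal. Let $u_\pm$ be first integrals of $\mathcal F_\pm$ with $u_\pm(x,0)=x$. By transversality, after changing the sign of $y$ if necessary, $\kappa=\partial_yu_--\partial_yu_+$ is positive near the origin.

Fix a small $\eta>0$. Fix five points $c_1,\dots,c_5$ on a leaf $y=y_1\ne0$ close to $y=0$, with $0<u_\pm(c_i)<\eta$. Fix disjoint discs around them whose closures miss $y=0$.

For small $\delta>0$, construct a zigzag between $y=0$ and $y=\delta$ as follows. Put $x_1=0$ and $a_j=(x_j,0)$. Let $b_j$ be the point of $y=\delta$ with $u_+(b_j)=x_j$, and put $x_{j+1}=u_-(b_j)$. Then
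\[
x_{j+1}-x_j=\delta\,\kappa(x_j,0)+O(\delta^2).
\]
Let $N$ be the first index with $x_N>\eta$. Each number $u_\pm(c_i)$ is within $O(\delta)$ of one of $x_1,\dots,x_N$. Moves of size $O(\delta)$ in the five fixed discs make it equal to that value, and they do not affect the zigzag.

Consider the $2N+5$ points $a_j,b_j$ ($j\le N$) and $c_i$. They lie on three leaves of $\mathcal F_0$. On them, the new function $u_+$ takes the values $x_1,\dots,x_N$, and the new function $u_-$ takes the values $x_1,\dots,x_{N+1}$. Therefore
\[
k=2N+5>3+N+(N+1)=n_0+n_++n_- .
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $Z_0$ satisfies $(H_1)$ or $(H_2)$, and that all systems in an open neighborhood $\mathcal N$ of $Z_0$ are equivalent. By Lemma \ref{dense}, $\mathcal N$ contains a generic system $Z$. By Lemma \ref{inv}, an equivalence from $Z_0$ to $Z$ maps $\s^{us}$ into $\s^{us}$ and $B$ into $B$. Hence $Z$ also satisfies $(H_1)$ or $(H_2)$. By Lemmas \ref{remove} and \ref{create}, $\mathcal N$ contains two elementary systems, exactly one of which has an overdetermined configuration. This contradicts Lemma \ref{inv}.
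\end{proof}

\noindent\textbf{Step 5: conclusion.}
For (1), let $K$ be positively invariant and transitive, and suppose that it meets $\s^{us}$. Then it meets both of the disjoint open sets $C^+$ and $C^-$. Any nonempty relatively open $A\subset K$ contains a nonempty relatively open $A'$ which misses one of them. By transitivity, a solution goes from $A'$ into that set, and by \eqref{collar} it passes through $\s^{us}$. So $A\cap B\ne\emptyset$, and $(H_1)$ holds. This contradicts Proposition \ref{key}.

If (2) fails at $x$, then $K=\{y;\ x\reach y\}$ is a nonempty positively invariant subset of $B$. So $(H_1)$ holds again.

For (3), let $q\in\s^{us}$ be interior to the nonwandering set. Consider a small open subset of $C^\pm$ near $q$. A long solution which starts and ends in it must pass through $\s^{us}$, because every backward solution from that subset reaches $\s^{us}$ in bounded time. Hence $(H_2)$ holds. The statement for $\s^{ss}$ follows by time reversal. \qed

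\begin{remark}
The stable T-singularities of \cite{GT20} are funnels, by the computation in Lemma \ref{local}(c) below. So a T-chain is never contained in a transitive attractor of a structurally stable system.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{proofB}

Let $Z$ be transitive and structurally stable. All nearby systems, and their time reversals, have the same two properties. By Theorem \ref{A}(1) with $K=M$, they all have $\s^s=\emptyset$. If $Xf\cdot Yf$ vanished at a point of $\s$, a small perturbation would make it negative there. Hence $\s=\s^c$. If $\s$ is connected, it is crossed in only one direction, which contradicts transitivity. This proves (1).

Now let $r=1$. Replacing $Z$ by a nearby system, we may assume that it is smooth. The flows of $X$ and $Y$ define two collars of $\s$ in $\overline{M^+}$. By uniqueness of collars, there is a diffeomorphism $H$ of $\overline{M^+}$ which fixes $\s$ pointwise and satisfies $H_*X=Y$ near $\s$. The field $V$ equal to $H_*X$ on $\overline{M^+}$ and to $Y$ on $\overline{M^-}$ is smooth and transverse to $\s$. Extended by the identity, $H$ is an equivalence from $Z$ to $(V,V)$.

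A $C^1$ small perturbation of $V$ pulls back by $H$, on each side of $\s$, to a $C^1$ small perturbation of $Z$. It is therefore transitive. Doering's theorem \cite{D} states that a vector field on a closed $3$-manifold whose $C^1$ small perturbations are all transitive is Anosov. So $V$ is Anosov.

Conversely, let $V$ be Anosov and transverse to $\s$. After a constant change of time, choose a collar $\s\times[-1,1]$ in which $V=\partial_t$. Let $Z'$ be $C^1$ close to $(V,V)$. Multiplying its two fields by functions close to $1$, we may assume that in the collar it equals $\partial_t+W^\pm(q,t)$ for $\pm t>0$, with $W^\pm$ tangent to the levels of $t$ and $C^1$ small.

Fix a smooth homeomorphism $\theta$ of $[-1,1]$ which is the identity near $\pm1$, has $\theta'>0$ away from $0$, and satisfies $\theta(0)=\theta'(0)=\theta''(0)=0$. Define
\[
V'=\partial_t+\theta'(t)\,W^\pm(q,\theta(t))\qquad(\pm t\geq0)
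\]
in the collar, and $V'=Z'$ outside it. This is a $C^1$ vector field, $C^1$ close to $V$. The map $(q,t)\mapsto(q,\theta(t))$ is an equivalence from $(V',V')$ to $Z'$.

By Anosov's theorem \cite{An}, a homeomorphism $h$ close to the identity maps the oriented orbits of $V$ to those of $V'$. The image of each arc $\{q\}\times[-\frac12,\frac12]$ crosses $\s$ exactly once, at a point $h(q,\sigma(q))$ with $\sigma$ continuous. Precompose $h$ with a homeomorphism that preserves each of these arcs, fixes its ends, and sends $(q,0)$ to $(q,\sigma(q))$. The result is an equivalence which preserves $\s$. \qed

\section{A Model Presenting Robust Transitivity}\label{model}

This section proves Theorem \ref{C}. The implication $(2)\Rightarrow(3)$ is clear.

Assume (3), and fix $x,y,\e,T$. By Gronwall's inequality, for large $n$ every solution of $(X_n,Y_n)$ stays close to an orbit of $V$ on each time interval of length $2T$. Take a solution from a point near $V_T(x)$ to a point near $y$, and extend it backwards for time $T$. It now starts near $x$ and lasts longer than $T$. Cutting it into pieces of duration between $T$ and $2T$ gives the required chain. So $(3)\Rightarrow(1)$.

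From now on $V$ is chain transitive, and we prove (2).

\subsection{Flow boxes}

We write $w=(y,z)\in\R^2$, with the maximum norm $|w|$. The next lemma is standard; compare \cite{W}.

\begin{lemma}\label{boxes}
After multiplying $V$ by a positive constant, there are $T>0$ and finitely many disjoint flow boxes $[0,1]\times[-3,3]^2$, with $V=\partial_t$ in each, having the following property. Every orbit segment $V_{[1,T-1]}(x)$ contains a segment $[0,1]\times\{w_0\}$, $|w_0|\le1$, of one of the boxes.
\end{lemma}

\begin{proof}
Choose finitely many compact transverse discs whose union meets every orbit in bounded time. We replace them, one at a time, by disjoint transverse squares. Each point of the current disc, with a small square around it, can be pushed along the flow off the squares already chosen. The admissible small times form a nonempty open set. Cover the disc by the middle thirds of finitely many such squares, and push these by distinct times. At the end, thicken all the squares by the same small time, and rescale $V$.
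\end{proof}

The boxes are disjoint balls, so after an isotopy of $\s$ they all lie in $M^-$. We shall modify $V$ inside the boxes, and add to $M^+$ finitely many disjoint smooth balls. The constants are chosen in the following order: an integer $m\geq2$, a small $\delta>0$, and a much smaller $\e>0$.

Divide each box into $m$ \textbf{slabs}
\[
Q_j=\left[\tfrac{j-1}{m},\tfrac jm\right]\times[-3,3]^2,\qquad j=1,\dots,m.
\]
Put $R_j=\frac32+\frac jm$. Let $\chi_j(w)\in[0,1]$ be a cutoff function equal to $1$ for $|w|\le R_j+\frac1{4m}$ and supported in $|w|<R_j+\frac1{2m}$. We call $|w|\le R_j$ the \textbf{core} of $Q_j$, and $R_j<|w|<R_j+\frac1{2m}$ its \textbf{margin}. The margins of different slabs are at distance at least $\frac1{2m}$ in $w$.

\subsection{The Filippov system $Z$}

Divide the time interval of $Q_j$ into fifteen equal intervals. In each of them we place one of the following models, associated with a lattice $\Lambda=(c,c)+\delta\Z^2$.

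\emph{Collector in the direction $z$.} Let $\beta(t)\geq0$ be a fixed bump function of integral $1$, supported inside the interval and positive in the interior of its support. Put
\[
X=\partial_t+\delta\beta\chi_j\,\partial_z,\qquad Y=\partial_t-\delta\beta\chi_j\,\partial_z .
\]
Add flat balls to $M^+$ so that, over $\operatorname{supp}\beta\times\{|w|\le R_j+\frac1{4m}\}$,
\[
M^+=\{z-c\in(-\tfrac\delta2,0)+\delta\Z\}.
\]
The collector in the direction $y$ is defined by exchanging $y$ and $z$. A \emph{distributor} is a collector with the sign of $\beta$ reversed.

\emph{Row of T-singularities.} Translate $t$ so that the interval is $[-a,a]$. Take any $v\in\Lambda$ with $|v|\le R_j+\frac1{4m}$, and translate $w$ so that $v=0$. Let $\psi=\psi_1(t)\psi_2(w)$ be a product of cutoff functions, even in each variable. We require $\psi_1=1$ for $|t|\le a/2$ and $\psi_2=1$ for $|w|\le\delta/8$, with supports in $|t|<a$ and $|w|<\delta/4$. Put
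\begin{equation}\label{Tmodel}
\begin{aligned}
X&=\partial_t+\psi\left(-2\e\,\partial_y+\e(y+\e t)\,\partial_z\right),\\
Y&=\partial_t+\psi\left(\phantom{-}2\e\,\partial_y+\e(y-\e t)\,\partial_z\right).
\end{aligned}
\end{equation}
Add to $M^+$ a ball contained in $|w|<\delta/3$, so that $M^+=\{z>0\}$ on $\operatorname{supp}\psi$. Do this at every such $v$.

In all the models, the balls lie in the interior of the corresponding part of the box, and they extend in $t$ beyond the support of $\beta$ or $\psi_1$.

A \textbf{layer} consists of five consecutive models with the same lattice, in this order:
\begin{center}
$z$-collector, \ $y$-collector, \ row of T-singularities, \ $y$-distributor, \ $z$-distributor.
\end{center}
Each slab contains three layers, with $c=0,\ \delta/2,\ 0$. Outside the boxes we put $X=Y=V$.

Finally, we join each ball to the original $M^+$ by a thin tube. The tube starts at the end of the ball, runs out of the box near a slice $t=\mathrm{const}$ separating two models, and then goes to $\s$. In dimension $3$ these tubes can be taken disjoint. They lie in the region where $X=Y=V$, so they do not change the solutions. The boundary $\s'$ of the enlarged region $M^+$ is isotopic to $\s$.

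Let $Z=(X,Y)\in\Omega^\infty(\s')$. For fixed $m$, the collectors and distributors perturb $V$ by $\delta$ times a fixed field. The terms in \eqref{Tmodel} tend to zero with $\e$. So $X$ and $Y$ can be made arbitrarily $C^\infty$ close to $V$.

\subsection{Passage through a slab}

Below, $Z'=(X',Y')\in\Omega^1(\s')$ is close to $Z$. The symbol $o(1)$ denotes a quantity which tends uniformly to zero as $Z'\to Z$, with $m,\delta,\e$ fixed.

\begin{lemma}\label{layer}
Each T-singularity of \eqref{Tmodel} persists as a T-singularity $p_v$ of $Z'$. Consider a layer of $Q_j$ with lattice $\Lambda$, and let $|w|\le R_j+\frac1{8m}$.
\begin{enumerate}[(a)]
\item There are $v\in\Lambda$ with $|v-w|\le5\delta/8$ and a solution of $Z'$ from the point $w$ of the entrance face of the layer to $p_v$.
\item There are $v\in\Lambda$ with $|v-w|\le5\delta/8$ and a solution of $Z'$ from $p_v$ to the point $w$ of the exit face of the layer.
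\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first collector. Choose a compact interval $I_0\subset\{\beta>0\}$ with $\int_{I_0}\beta\geq15/16$. Before $I_0$, any solution changes $z$ by at most $\delta/16+o(1)$. Over $I_0$ we have $X'z>0>Y'z$. So the levels $z\in c+\delta\Z$ are stable sliding regions, and the levels halfway between them are unstable ones.

Choose a solution which, if it is on an unstable level at the start of $I_0$, leaves it at once. It has to travel at most $\delta/2$ to reach a stable level, so it reaches one within $I_0$ and stays there. Solutions of $Z$ that start on a stable level do not leave it. By upper semicontinuity, our solution remains $o(1)$ close to that level after $I_0$. Meanwhile $y$ changes by $o(1)$. The second collector acts in the same way on $y$. We thus arrive at the row of T-singularities at a point $v+o(1)$, with $v\in\Lambda$ and $|v-w|\le5\delta/8$.

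Use the coordinates of \eqref{Tmodel}. Where $\psi=1$ we have
\[
Xz=\e(y+\e t),\qquad Yz=\e(y-\e t),\qquad X^2z=-\e^2,\qquad Y^2z=\e^2 .
\]
So the origin is a T-singularity, and $\s^{ss}=\{|y|<-\e t\}$ there. For $Z'$, the two fold curves are $C^1$ close to the lines $y=\pm\e t$ and remain invisible. They meet at a single point $p_v$.

For $t<0$ and near the axis $w=0$, we have $Xz\le0\le Yz$. So a solution of $Z$ starting on the axis keeps $z=0$. The condition $\dot z=0$ then gives $\dot y=2\psi_1y/t$. Hence the solution stays on the axis until $t=0$. By upper semicontinuity, our solution of $Z'$ is $o(1)$ close to the axis at $t=-a/4$. Near that point $X'z<0<Y'z$ with uniform bounds, so the solution lands in the stable sliding sector with vertex $p_v$.

It cannot leave this sector through a side. Indeed, near a point where $X'z=0<Y'z$, the sliding field is $X'+O(|X'z|)$, so it strictly decreases $X'z$. The other side is symmetric. Since $\dot t=1+o(1)$, the solution must reach the vertex $p_v$. This proves (a).

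The map $(t,y,z)\mapsto(-t,-y,z)$ reverses both fields in \eqref{Tmodel}, and a distributor is a collector in reversed time. So the same argument, run backwards, proves (b).
\end{proof}

\begin{lemma}\label{slab}
For $Z'$ close enough to $Z$, each slab $Q_j$ has the following properties.
\begin{enumerate}[(a)]
\item Along any solution in $Q_j$, the coordinate $w$ varies by at most $15\delta$. It varies by $o(1)$ if the solution has a point with $|w|\geq R_j+\frac1{2m}$.
\item If $|w|\le R_j$ and $|w'-w|\le\delta/2$, then a solution in $Q_j$ goes from the entrance point $w$ to the exit point $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z$, each of the twelve collectors and distributors displaces $w$ by at most $\delta$, and each row of T-singularities by $O(\e)$. No displacement occurs where $|w|\geq R_j+\frac1{2m}$. Upper semicontinuity gives (a).

By Lemma \ref{layer}, the entrance point $w$ reaches some $p_v$ in the first layer, and the exit point $w'$ is reached from some $p_{v''}$ in the third. Here $v,v''\in\delta\Z^2$ and
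\[
|v-v''|\le\left(\tfrac58+\tfrac12+\tfrac58\right)\delta<2\delta .
\]
So $|v-v''|\le\delta$. There is then a point $v'$ of the middle lattice which differs from both $v$ and $v''$ by $\pm\delta/2$ in each coordinate.

The midpoint of $v$ and $v'$ is at distance $\delta/4$ from each of them, and at distance at least $3\delta/4$ from every other point of the two lattices. Apply Lemma \ref{layer} at this midpoint, on the face between the first two layers. Since $3/4>5/8$, it gives $p_v\reach p_{v'}$. In the same way $p_{v'}\reach p_{v''}$.
\end{proof}

\subsection{Complete transitivity}

We first show that the modifications need not carry solutions far from the orbits of $V$.

\begin{lemma}\label{track}
There is a constant $C$, depending only on $V$, $T$ and the boxes, with the following property. If $\delta$ is small in terms of $m$, and $Z'$ is close enough to $Z$, then from every $x\in M$ there is a solution $\gamma$ of $Z'$ with
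\[
d(\gamma(t),V_t(x))\le C\delta\qquad(0\le t\le2T).
\]
The same holds in backward time.
\end{lemma}

\begin{proof}
Whenever the solution enters a slab through its core, continue it by Lemma \ref{slab}(b) with $w'=w$. Otherwise continue it arbitrarily.

During one passage through a box, $w$ varies by at most $15m\delta$, which we may assume is less than $\frac1{2m}$. So at most one slab is entered through its margin. The slabs entered through the core produce no net displacement, and the remaining ones produce $o(1)$. We also allow for an incomplete slab at the beginning and for the slab in which the solution currently lies. By Lemma \ref{slab}(a), the displacement at any moment of the passage is at most $45\delta+o(1)$.

In the boxes $\dot t=1+o(1)$, so at most $2T+3$ passages meet the modified regions. Elsewhere the velocity is $V+o(1)$. Gronwall's inequality for $V$ gives a bound $C\delta$ with $C$ independent of $m$. The backward statement is proved in the same way.
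\end{proof}

Let $x,x'\in M$ satisfy $d(V_t(x),x')<\delta$ for some $t\in[T,2T]$. We claim that $x\reach x'$.

By Lemma \ref{boxes}, the orbit segment from $x$ to $V_t(x)$ crosses one of the boxes along $[0,1]\times\{w_0\}$, with $|w_0|\le1$. By Lemma \ref{track}, a solution from $x$ reaches the entrance face of this box at a point $w$. Likewise, a backward solution from $x'$ reaches its exit face at a point $w'$. These points satisfy
\[
|w-w_0|\le C'\delta,\qquad |w'-w_0|\le C'\delta ,
\]
where $C'$ again depends only on $V$, $T$ and the boxes.

Choose $m\geq4C'$ at the start of the construction. Then $|w-w'|\le m\delta/2$. For small $\delta$, the segment from $w$ to $w'$ lies in the core of every slab. Divide it into $m$ equal steps, and apply Lemma \ref{slab}(b) in each slab. This joins the entrance point $w$ to the exit point $w'$, and proves the claim.

Since $V$ is chain transitive, any two points are joined by a finite sequence of such pairs $(x,x')$. Hence every $Z'$ close to $Z$ is completely transitive. This proves Theorem \ref{C}. \qed

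\section{Further Directions}\label{further}

Theorem \ref{B} settles the $C^1$ stability problem for transitive systems. For non-transitive systems, Theorem \ref{A} gives necessary conditions only, and a full characterization remains open. Two cases are natural next steps. One is that of attractors which meet $\s^{ss}$ but not $\s^{us}$. The other is that of non-deterministic recurrent sets which are not attracting. For $r\geq2$, Theorem \ref{B}(1) still excludes sliding and tangencies, and what is left is the stability problem for smooth transitive flows.

In Theorem \ref{C} the switching manifold is allowed to move by an isotopy. It would be interesting to describe the closure of the robustly transitive systems for a fixed $\s$. One may also ask for versions of our results in higher dimensions, where the count in Section \ref{proofA} changes and two-folds are no longer isolated.

\appendix

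\section{Proofs of Lemmas \ref{dense} and \ref{thin}}\label{app}

\begin{proof}[Proof of Lemma \ref{dense}]
Condition $(G_1)$ is open and dense by jet transversality; see \cite[Proposition 1]{GT19}. Among elementary systems, $(G_2)$ is open and dense for the same reason. We work in the resulting open set. A finite crossing arc starting in $S$ is determined by its end point and by the field that it follows last. So in $(G_3)$ and $(G_4)$ we may ignore arcs which start or end at a cusp or a two-fold.

Take a system and a finite crossing arc starting at one of the remaining points of $S$. At that point both $X$ and $Y$ are transverse to the curve $S$. So the arcs which start at nearby points of $S$, and follow the same sequence of fields, sweep out an immersed surface.

If the arc ends in $S$, a second surface is obtained in the same way in backward time. The two surfaces cut a small cross-section of the arc, placed away from $\s$, in two curves. We require these curves to be transverse. If the arc ends in $\s^{ss}$, the first surface cuts $\s^{ss}$ in an immersed curve $c$. We then require $\det(c',F_Z\circ c)$ to have only simple zeros.

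Restrict to small compact pieces of these curves. They depend continuously on the system in the $C^\infty$ topology, so each requirement is open in a neighborhood of the given system. It is also dense there. Indeed, the arc crosses a thin flow box just before the cross-section only once. A perturbation in that box moves the first surface by an arbitrary small compactly supported isotopy, and leaves the second curve and $F_Z$ unchanged. The transversality theorem therefore applies.

By the Lindel\"of property, countably many of these local families cover all the arcs of all the systems. By Baire's theorem, a dense set of systems satisfies all the requirements. For such a system, each family contains finitely many arcs ending in $S$, and each curve $c$ meets each compact piece of a leaf at finitely many parameters. This gives $(G_3)$ and $(G_4)$.
\end{proof}

For Lemma \ref{thin} we need some local facts.

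\begin{lemma}\label{local}
Let $Z$ satisfy $(G_1)$ and $(G_2)$.
\begin{enumerate}[(a)]
\item Near a point of $S$ which is not a two-fold, a solution meets $S$ at most twice and $\s^c$ at most once.
\item If a two-fold $p$ is not a funnel, only finitely many leaves of $\s^{ss}$ end at $p$.
\item Suppose that a crossing arc ends at $p$ and crosses $\s$ infinitely often just before its end. Then $p$ is a T-singularity and a funnel. The last upward crossings lie on a smooth curve depending only on $p$.
\item A solution which ends at a two-fold, and does not meet $\overline U$ earlier, meets $S$ only finitely many times.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry and time reversal, assume that $Xf=0<Yf$ at the point. Nearby, a solution consists of an initial arc in $M^-$ followed by an arc in $\overline{M^+}$, either of which may be absent. So it meets $\s^c$ at most once. On the second arc its velocity is $X+O(|Xf|)$. The values $\mu$ of $Xf$ and $\nu$ of $X^2f$ along that arc therefore satisfy
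\[
\dot\mu=\nu+\lambda\mu,\qquad\dot\nu=X^3f+O(|\mu|),
\]
with $\lambda$ bounded and measurable. Near a fold $\nu$ has no zero, and near a cusp it is strictly monotone. The derivative of $e^{-\int\lambda}\mu$ has the sign of $\nu$, so $\mu$ has at most two zeros.

(b) Use the coordinates $u=-Xf$, $v=Yf$ on $\s$ near $p$. Then $\s^{ss}=\{u,v>0\}$, $U=\{u,v<0\}$ and $F_Z^N=vX+uY$. The linear part of $F_Z^N$ at $p$ is
\begin{equation}\label{lin}
\begin{pmatrix}Yu&Xu\\ Yv&Xv\end{pmatrix}.
\end{equation}
Its off-diagonal entries are $-X^2f$ and $Y^2f$, which are nonzero. So neither axis is an eigendirection.

Suppose that infinitely many leaves of $\s^{ss}$ end at $p$. Then $p$ is not a saddle, a source or a focus of $F_Z^N$, so it is a stable node. All but two of its orbits are tangent to the weak eigendirection, and this direction must therefore pass through the open quadrant $\s^{ss}$. It then passes through $U$ as well. So an open set of orbits of $F_Z^N$ tends to $p$ inside $U$. There $F_Z=F_Z^N/(u+v)$ has the opposite orientation. Since $u+v$ decays exponentially along these orbits, $F_Z$ runs through them from $p$ in finite time. Hence $p$ is a funnel.

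(c) By (a), $p$ is a two-fold. If $X^2f(p)>0$, an orbit of $X$ that leaves $\s$ upwards near $p$ does not return to $\s$ locally. The same applies to $Y$, so both folds are invisible. Multiply the fields by positive constants so that $Xu=Yv=1$ at $p$, and put $a=Xv(p)$, $b=Yu(p)$. The half-return maps of $X$ and $Y$ have linear parts
\[
(u,v)\mapsto(-u,\ v-2au),\qquad(u,v)\mapsto(u-2bv,\ -v).
\]
The crossings alternate between the quadrants $u<0<v$ and $v<0<u$. If $a>0$, the first map cannot take a small point of the first quadrant into the second. Hence $a\le0$, and likewise $b\le0$.

The linear part of the full return map has determinant $1$ and trace $4ab-2$. By $(G_2)$, $ab\notin\{0,1\}$. If $0<ab<1$, this linear part is conjugate to a rotation through an angle in $(0,\pi)$. Every small point would then leave the quadrant after a bounded number of iterates. Therefore $a,b<0$ and $ab>1$. The return map has a saddle at $p$, and the upward crossings eventually lie on its local stable curve.

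Finally, \eqref{lin} becomes $\left(\begin{smallmatrix}b&1\\1&a\end{smallmatrix}\right)$. This matrix is negative definite, and its weak eigenvector has positive entries. As in (b), $p$ is a funnel.

(d) By (a), the times of contact with $S$ can accumulate only at the final time. Contacts close to that time are folds on $\partial\s^{ss}$. After a visible one, the solution leaves a fixed neighborhood of the two-fold before it returns to $\s$, which is impossible. After an invisible one, it enters $\s^{ss}$, and its next contact before the end would have to be a visible fold. So there is at most one contact shortly before the final time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
We treat $\T^+$. Let $N$ be the open set of points of $M\setminus\s$ that lie on $+$branches. Let $\rho:N\to U$ be the smooth map which sends a point to the origin of its branch.

If the branch of $q$ is finite and ends in $S$, then $q$ belongs to $\rho(N\cap X_{-t}(S))$ or to $\rho(N\cap Y_{-t}(S))$ for some rational $t>0$. If it ends in $S$ after infinitely many crossings, then $q\in\rho(N\cap X_t(\Gamma))$ for a rational $t>0$, where $\Gamma$ is one of the finitely many curves of Lemma \ref{local}(c). Each of these sets is a countable union of smooth images of intervals.

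Since $\pi^+$ is a local diffeomorphism, it remains to show that $L$ is contained in countably many leaves. Let $x\in L$. Follow a solution as in the definition of $L$ up to its first point $e\in\partial U$. Before $e$ it meets no two-fold, and $e$ is not a funnel. By Lemma \ref{local}(a) and (d), it meets $S$ at finitely many points $s_1,\dots,s_n=e$, and the leaf of $x$ ends at $s_1$.

Between two consecutive points $s_i$, the solution is a crossing arc followed by an arc of a leaf of $\s^{ss}$. Either part may be absent. The crossing arcs are finite, by Lemma \ref{local}(a) and (c).

Let $s\in S$ be a point which is not a funnel. Only finitely many leaves of $\s^{ss}$ end at $s$. At a two-fold this is Lemma \ref{local}(b). At any other point, $F_Z$ extends smoothly to a neighborhood, so at most one leaf ends there. It follows that $s$ has only countably many possible predecessors in a sequence as above:
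\begin{itemize}
\item at most two are joined to $s$ by a finite crossing arc;
\item finitely many are initial points of leaves ending at $s$;
\item by $(G_4)$, countably many start a finite crossing arc which ends on such a leaf.
\end{itemize}

If the solution arrives at $e$ by sliding, then $e\in\partial\s^{ss}\cap\partial U$ is one of the finitely many two-folds. Otherwise $n\geq2$ and the last piece is a crossing arc, so $s_{n-1}$ belongs to the countable set of $(G_3)$. In both cases, backward induction shows that $s_1$ belongs to a fixed countable set. Finitely many leaves end at each possible $s_1$, so $L$ lies in countably many leaves.
\end{proof}

\end{document}
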